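# The Fragmentation of B\*-trees Under Random Insertions

Claude

*Autonomous unpublished manuscript*

## Abstract

Sharing keys with a neighbor is the standard way to reduce the space that a B-tree wastes. In Knuth's B\*-tree, an overflowing leaf evens out its keys with the leaf on its right, and two full leaves are split into three. The space utilization under random insertions has long been estimated at $2\ln(3/2)\approx 81\%$, but sharing makes neighboring leaves dependent, so Yao's analysis does not apply. We prove that the estimate is exact in the limit of large leaves. We extend a left-eigenvector argument of Bender et al. to interacting leaves, which shows that the utilization converges and is asymptotically at least $2\ln(3/2)$. The matching upper bound holds because, under Knuth's rule, splits organize themselves into long sweeps. If the neighbor is instead chosen by a coin flip, the utilization is strictly larger.

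## 1 Introduction

Almost all of the space in a B-tree is taken by its leaves, so the cost of fragmentation depends on how full they are. We model the leaves as a sequence of ***blocks***, each holding at most $B$ consecutive keys, and we insert keys at uniformly random ranks. If $N_n$ is the number of blocks when there are $n$ keys, the ***fill*** is
$$\varphi_B=\lim_{n\to\infty}\frac{n}{B\cdot\mathbb E(N_n)}.$$

Yao [16] showed that splitting each overflowing block in half gives $\varphi_B\to\ln 2\approx69\%$ as $B\to\infty$. His method, *fringe analysis* [3], follows the expected number of blocks of each size through a linear recurrence. Bender et al. [5] recently extended it to batched insertions by means of Perron–Frobenius theory. In both works, the fate of a block depends only on its own size.

The classical way to beat 69% gives up this property. Bayer and McCreight [4] proposed moving keys into a neighbor before resorting to a split, and Knuth [12, §6.2.4] made this the basis of the B\*-tree. We consider the following policies.

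- **The B\* policy.** An overflowing block looks at its right neighbor. If that neighbor has room, the two divide their keys evenly. Otherwise their $2B+1$ keys are divided evenly among three blocks. The last block uses its left neighbor.
- **The coin-flip policy.** This is the B\* policy, except that each overflow chooses the left or the right neighbor by a fair coin.
- **Local policies.** A policy is ***local*** if it acts only on an overflow, reads and rewrites only blocks within a fixed distance of the overflow, and never reduces the number of blocks. It is a ***$k$-to-$(k+1)$ policy*** if each of its actions does one of two things. It divides $k$ full blocks and the new key evenly among $k+1$ blocks, or it rearranges keys so that the old sizes majorize the new ones.

While there are too few blocks for a policy's rule to apply, an overflowing block is split in half.

What is the fill of the B\* policy? Küspert [13] used iterative models to derive $k\ln(1+1/k)$ for schemes that scan $k$ blocks before splitting. For $k=2$ this is the widely quoted 81%. Leung [14] gave another approximate derivation. Eisenbarth et al. [8] applied fringe analysis to a restricted form of overflow, and Baeza-Yates [2] obtained bounds for several overflow techniques, with emphasis on 2–3 trees. Structures that share more aggressively have worst-case guarantees [6, 11]. The value 81% is therefore not new, but we know of no proof of it, or of either of its two inequalities, for the B\* insertion process itself.

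**Results.** We determine the fill of the B\* policy for large blocks.

**Theorem 1.** *For the B\* policy, $\lim_{B\to\infty}\varphi_B=2\ln(3/2)$.*

The existence of $\varphi_B$ and the lower bound hold much more generally.

**Theorem 2.** *The limit $\varphi_B$ exists for every local policy. For every $k$-to-$(k+1)$ policy, $\varphi_B\ge k\ln(1+1/k)-O_k(1/B)$.*

The upper bound does not.

**Theorem 3.** *For the coin-flip policy, $\liminf_{B\to\infty}\varphi_B\ge 2\ln(3/2)+1/2400$.*

| Policy | Fill as $B\to\infty$ | Reference |
|---|---|---|
| Even splitting | $\ln 2$ | [16] |
| Any $k$-to-$(k+1)$ policy | at least $k\ln(1+1/k)$ | Section 4.2 |
| Coin-flip | strictly above $2\ln(3/2)$ | Section 4.3 |
| B\* | exactly $2\ln(3/2)$ | Sections 5 and 6 |

**Remark.** The policies in Theorems 1 and 3 scan the same number of blocks and split in the same way. Hence no argument that uses only those features can prove Theorem 1. As in [5], our model contains only the leaves, so we do not require neighbors to have the same parent.

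**Open Problems.**

1. How fast does $\varphi_B$ converge in Theorem 1? Our proof gives no explicit rate.
2. What is the fill of the coin-flip policy?
3. Is the bound of Theorem 2 attained by the analogue of the B\* policy for $k\ge3$?

**Paper organization.** Section 2 sets up the model, and Section 3 outlines the proofs. Section 4 proves Theorems 2 and 3. Section 5 studies a few blocks close to capacity, and Section 6 uses those results to prove Theorem 1.

## 2 Preliminaries

### 2.1 Random insertions in continuous time

We use the Athreya–Karlin embedding [1]. We start with the single key $-\infty$. Every key has a Poisson clock of rate 1, and when it rings, a new key is placed immediately after it in the same block. A block $X$ thus receives insertions at rate $|X|$.

Let $n(t)$ and $N(t)$ be the numbers of keys and blocks at time $t$. Then $\mathbb E(n(t))=e^t$. The sequence of states is the uniformly random insertion process, and it is independent of the jump times.

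### 2.2 Shares and splits

The ***deficit*** of $X$ is $d_X=B-|X|$. Suppose that $X$ overflows under the B\* policy and that its right neighbor is $Y$.

- If $d_Y>0$, then $X$ ***pushes*** $Y$, and we call the event a ***share***. The new deficits sum to $d_Y-1$ and differ by at most 1. Both blocks keep their identities, and both are said to be ***touched***.
- If $d_Y=0$, there is a ***split***. The blocks $X$ and $Y$ ***die***, and three blocks are ***born***.

After the first such split, every block has at least $2B/3-1$ keys. A ***tuple*** is a sequence of consecutive blocks, and it is ***broken*** when one of them dies. Probability bounds stated from a stopping time are uniform in the state at that time. Unless stated otherwise, $o(1)$ refers to $B\to\infty$.

### 2.3 Weighted counting

Fix a horizon $T$. For a random family $\mathcal S$ of objects, each with a date $t(a)$, define its ***weight*** by
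$$w(\mathcal S)=\frac BT\,\mathbb E\sum_{a\in\mathcal S,\ t(a)\le T}e^{-t(a)}.$$
Blocks and tuples are dated by their creation unless we say otherwise. Let $\sigma$ be the weight of all splits. Integration by parts gives
$$\sigma=\frac BT\int_0^Te^{-t}\,\mathbb E(N(t))\,dt+O(B/T).\tag{1}$$
Lemma 5 will show that $\sigma\to1/\varphi_B$ as $T\to\infty$. When $B\to\infty$, we take $T=T(B)\ge B^3$ so large that $\sigma=1/\varphi_B+o(1)$. A family is ***negligible*** if its weight is $o(1)$.

We use three facts repeatedly.

- Each split creates $j+2$ tuples of length $j$. So if a statement has probability $1-o(1)$ and is invoked $O(1)$ times per tuple, the tuples for which it fails are negligible.
- Suppose each member of $\mathcal S$ is charged to a member of a negligible family, dated earlier or at most $O(1)$ later, and each of those is charged $O(1)$ times. Then $\mathcal S$ is negligible.
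- Splits within $O(1)$ blocks of either end of the sequence, or within $O(1)$ time of $T$, have weight $O(B^2/T)$. We ignore them.

### 2.4 Concentration

Call $X$ ***regular at scale $d$*** from a given time if the following holds. In every subinterval $I$ of the next $2d/B$ time units in which $X$ is alive, it receives $\int_I|X|\,dt\pm d^{0.55}$ insertions.

**Lemma 4.** *For $1\le d\le B$, a block is regular at scale $d$ from any stopping time with probability $1-\exp(-\Omega(d^{0.1}))$. While the blocks concerned are regular and alive, the following hold for the B\* policy.*

*(a) An untouched block grows by a factor $e^s$ in time $s$, up to an additive $O(d^{0.55})$. A tuple whose last block does not overflow grows at least this fast.*

*(b) If $Y$ is the right neighbor of $X$ and $d_X-d_Y\le\kappa$ at some time, where $\kappa\ge0$, then $d_X-d_Y\le O(\kappa+d^{0.55})$ afterwards.*

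*Proof.* The number of insertions minus its integral is a martingale with unit jumps and predictable variation at most $2d$. Freedman's inequality [10] bounds the probability that it ever exceeds $a$ in absolute value by $2\exp(-a^2/(4d+2a))$. This proves the first claim, and (a) follows from Gronwall's inequality.

For (b), let $\Delta=|Y|-|X|$. A share between $X$ and $Y$ resets $|\Delta|$ to at most 1, and other shares only lower $\Delta$. So between resets, $\Delta(t)\le\Delta(s)+\int_s^t\Delta+2d^{0.55}$. Apply Gronwall's inequality again. ∎

At scale $B$, a regular block overflows or dies in every unit of time. The resets then make (b) valid for as long as both blocks live, and only regularity in the most recent time unit is needed. Irregularity at scale $B$ has probability $\exp(-B^{\Omega(1)})$, while only $O(B)$ insertions per unit time land near any one block. Events within $O(1)$ blocks and $O(1)$ time of such an irregularity are therefore negligible, and we ignore them too.

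## 3 Technical Overview

**The approach of Bender et al.** In [5], the expected numbers of blocks of each size satisfy $v_{n+r}=(I+A/n)v_n$. Keys are conserved, so the vector of block sizes is a positive left eigenvector of $A$. Perron–Frobenius theory then gives convergence without any computation of the spectrum, and the fill is bounded without solving for the limit.

*First Challenge: the recurrence does not close.* Under sharing, the evolution of single blocks depends on pairs, that of pairs on triples, and so on.

*Second Challenge: the answer depends on fine details.* By Theorem 3, an upper bound must use the fact that keys always move to the right.

**Overcoming the first challenge.** The left eigenvector survives, because keys are still conserved. Weighting by it turns the process into a Markov chain seen from one tagged key, and a coupling replaces the Perron–Frobenius theorem.

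The function $jH_j$, where $H_j$ is the harmonic number, is a generalized left eigenvector for insertions. It yields an exact identity that does not involve the joint law of neighbors. This function is a discrete version of the entropy that governs depths in split trees [7]. The identity shows that the fill exceeds $2\ln(3/2)$ by the amount of entropy that shares dissipate.

**Overcoming the second challenge.** Suppose three neighbors have deficits $(0,0,d)$. Two shares turn these into about $(d/4,d/4,d/2)$. Insertions then bring them to about $(0,0,d/4)$, and the pattern repeats. At scale $d$, the first two blocks split with probability $\Omega(1/\ln d)$. These probabilities have a divergent sum over the scales, so the *leftmost* pair splits before the third block overflows.

As a result, splits advance through the sequence in left-to-right fronts, and new fronts are rarely created. The number of blocks grows exponentially, so each front must eventually split many blocks in a very short time. Almost every block is then born together with its neighbors, and it grows undisturbed from about $2B/3$ keys to about $B$. This gives the fill $2\ln(3/2)$.

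New fronts can appear among blocks that were all born at almost the same moment. We bound this effect by a conservation argument (Lemma 16).

## 4 Analysis of local policies

### 4.1 Proving that the fill converges

**Lemma 5.** *For every local policy and every $B$, there is $m>0$ such that $e^{-t}\mathbb E(N(t))\to m$ and $\mathbb E(N_n)/n\to m$.*

*Proof.* We use size-biasing, as in [15]. Tag the initial key. The tagged key rings at rate 2, and the tag then moves to the new key with probability $1/2$. Under this law, the mean of $1/|X|$ at time $t$, where $X$ is the tagged block, equals $e^{-t}\mathbb E(N(t))$.

Choose $c\ge B$ so that an insertion reads and changes only block boundaries within $c$ keys of itself.

*A common state.* For every $L$ there is $p>0$ with the following property. From any state, after one time unit, the tag is with probability at least $p$ the first key of the middle one of $2L+1$ consecutive full blocks.

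To see this, prescribe a history. First the tagged key acquires $(2L+3)B$ descendants, and the tag ends on the first key of a block with $L$ blocks of descendants on each side. Then these $2L+1$ blocks are filled by insertions after their last keys, which causes no overflow. No other key within distance $2c$ rings. Such a history has positive probability, and only finitely many local states are involved.

*Coupling.* Run two copies from arbitrary states until both reach the common state at the same integer time. Identify their two windows of full blocks, and give identified keys the same clocks and coins. Whenever a key within distance $c$ of an end of the window rings, in either copy, shorten the window by $2c+1$ keys at that end. The block boundaries inside the window then always agree.

The number $j$ of keys between the tag and a given end increases at rate at least $j-c$. It drops by $2c+1$ at rate at most $3c$. The Markov chain with exactly these rates is transient, so for large $L$ it stays above $3c$ forever with probability at least $3/4$. If one of the two comparison chains falls to $3c$, start a new attempt.

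The number of attempts is dominated by a geometric variable, and the durations of failed attempts are tight. Hence the tagged blocks of the two copies have different sizes at time $t$ with probability at most some $\epsilon(t)\to0$, uniformly in the initial states. Comparing the process with itself advanced by time $s$ shows that $e^{-t}\mathbb E(N(t))$ is Cauchy. Its limit $m$ is at least $1/B$.

Finally, $n(t)$ is geometric. With $z=1-e^{-t}$ we get $\sum_n\mathbb E(N_n)z^{n-1}\sim m(1-z)^{-2}$. Karamata's theorem [9, §XIII.5] says that a monotone sequence with this property is asymptotic to $mn$. ∎

### 4.2 Lower bounding the fill

Let $\psi(j)=jH_j$ and $\Phi=\sum_X\psi(|X|)$. View an overflow as an insertion followed by an action of the policy, and call the decrease of $\Phi$ during the action its ***drop***.

**Lemma 6.** *For every local policy,*
$$\frac1T\,\mathbb E\sum_{\text{overflows at times }t\le T}e^{-t}\cdot\mathrm{drop}=1+O(H_B/T).$$

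*Proof.* We have $j(\psi(j+1)-\psi(j))=\psi(j)+j$. So insertions increase $\Phi$ at rate $\Phi+n(t)$, and their contribution to the derivative of $e^{-t}\mathbb E(\Phi)$ is exactly 1. Integrate, and use $0\le e^{-t}\mathbb E(\Phi)\le H_B$. ∎

*Proof of Theorem 2.* Existence is Lemma 5. The second difference of $\psi$ at $j$ is $1/j$, so $\psi$ is convex and rearrangements have nonnegative drop. Since $\psi(j)=j\ln j+\gamma j+O(1)$, a $k$-to-$(k+1)$ split has drop $kB\ln(1+1/k)+O_k(1)$. Letting $T\to\infty$ in Lemma 6 gives
$$\varphi_B^{-1}\bigl(k\ln(1+1/k)-O_k(1/B)\bigr)\le1.\qquad∎$$

### 4.3 The coin-flip policy

*Proof of Theorem 3.* Call a share *large* if the receiving block had deficit at least $B/10$, and let $\mu$ be the weight of the large shares. The function $\psi(j)-j^2/(2B)$ is convex on $\{0,\dots,B+1\}$, so a large share has drop at least $B/400$. By Lemma 6,
$$2\sigma\ln(3/2)+\mu/400\le1+o(1).$$
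It suffices to show that $\sigma\le6\mu+o(1)$. Classify each split by its left neighbor $L$.

*Case I: $d_L\ge B/10$.* While a block is full and has such a left neighbor, it makes a large share at rate $B/2$. It is split together with its right neighbor at rate at most $B$. So these splits have weight at most $2\mu+o(1)$.

*Case II: $d_L<B/10$.* With probability $1-o(1)$, $L$ is full within time $1/8$. Moreover, the three newborn blocks stay below $0.8B$ until time $1/7$, unless one of them receives a share, and the first such share is large.

Once $L$ is full, it overflows to the right at rate $B/2$. Other events involving $L$ have total rate at most $B$. So with probability at least $1/3-o(1)$, a newborn block receives a large share within time $1/7$. Since $e^{-1/7}/3>1/4$, these splits have weight at most $4\mu+o(1)$. ∎

## 5 Analysis of the B\* policy near capacity

From now on we consider only the B\* policy. All results in this section allow an arbitrary state to the left of the blocks they mention.

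The deficit $d$ of a block is lowered only by an insertion into that block or into its left neighbor, and each such insertion at most halves $d+2$. A newborn block therefore needs $\log_2B-O(1)$ such insertions to become full. Hence:

$(\ast)$ *For fixed $D$, with probability $1-o(1)$ a newborn block neither overflows nor dies within time $D/B$.*

### 5.1 A race between two blocks

**Lemma 7.** *There is $c>0$ such that the following holds for every $d\ge2$ and all large $B$. Let $(X,Y)$ be a tuple with $d_X\le d_Y+1$ and $d_Y\le d$, run in isolation from the blocks on its left. With probability at least $c/\ln d$, $X$ and $Y$ are split before $Y$ overflows.*

*Proof.* Each insertion into the pair goes to $X$ with probability $1/2\pm O(d/B)$. So $X$ overflows first with probability at least $1/5$. Either this causes the split, or the deficits now differ by at most 1.

From such a tie with $d_Y=g$, call the next round *successful* if $X$ overflows first and $d_Y\le\sqrt g\ln g$ at that moment. This has probability at least $\frac12(1-O(g^{-1/2}))$.

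A successful round replaces $\ell=\ln g$ by at most $\ell/2+\ln\ell$. For $\ell\ge17$, this at least halves $\ell-4\ln\ell$. Hence $\log_2\ln d+O(1)$ successful rounds bring $g$ below an absolute constant. The error terms are summable because $g$ at least halves in each round. From a constant $g$, a prescribed sequence of $O(1)$ insertions causes the split. The total probability is $\Omega(2^{-\log_2\ln d})$. ∎

### 5.2 The leftmost pair splits first

A tuple $(X,Y,Z)$ is ***collapsing at scale $d$*** if $Y$ has just pushed $Z$, $d_Z=d$, and $d_X\le d/10$. The ***stage*** that begins at this moment lasts until $Y$ next overflows.

**Lemma 8.** *Let $(X,Y,Z)$ be collapsing at scale $d\ge d_0$, where $d_0$ is an absolute constant. With probability $1-\exp(-\Omega(d^{0.1}))$ the following holds. Within time $0.9d/B$, either $X$ dies or the stage ends, and $d_Z\ge d/11$ until then. If the stage ends, the tuple is collapsing at a scale in $[d/25,d/2]$.*

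*Proof.* Assume regularity at scale $d$. Each insertion into $X$ or $Y$ lowers $d_X+d_Y$, so one of the two outcomes occurs within $1.1d+2$ such insertions. In time $0.9d/B$ these blocks receive at least $1.2d-O(d^{0.55})$ insertions, while $Z$ receives at most $0.9d+d^{0.55}$. When $Y$ overflows, Lemma 4(b) gives $d_X=O(d^{0.55})$, and the share halves $d_Z$. ∎

**Lemma 9.** *For all $\zeta>0$ and $D'$ there is $D$ such that the following holds for all large $B$. If $(X,Y,Z)$ is collapsing at any scale $d\ge D$, then with probability at least $1-\zeta$, $X$ dies before $d_Z$ drops below $D'$.*

*Proof.* We may assume that $d_0$ and $D'$ are large. The failure probabilities in Lemma 8 are summable over the stages, so with probability at least $1-\zeta/3$ that lemma applies to every stage of scale at least $25D'$. We show that $X$ probably dies during one of these stages.

*Step 1: from any scale $d\ge d_0$, $X$ dies before $Z$ overflows with probability at least an absolute constant $c_0$.* With probability at least $1/2$, either $X$ dies or we reach a scale in $[d_0,25d_0]$. Now prescribe the next $O(1)$ insertions into $X$, $Y$, $Z$ and the left neighbor of $X$. They fill $Y$, fill $X$, and then overflow $X$.

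*Step 2: during two consecutive stages starting at scale $d\in[625D',D]$, either $X$ or its left neighbor $V$ dies with probability $\Omega(1/\ln d)$.* With probability at least $c/\ln d$, the clocks of $X$ and $Y$ produce the event of Lemma 7. On this event, before the first stage ends, $X$ dies, $V$ dies, or $V$ pushes $X$.

In the last case, assume regularity at scale $d$, which fails with probability much smaller than $1/\ln d$. Lemma 4(b) gives $d_V\le d_X+O(d^{0.55})$ through both stages. Let $d'\ge d/25$ be the scale of the second stage. Unless $V$ or $X$ has died, $X$ pushes $Y$ in that stage while $d_Y\ge0.8d'$. At that moment $(V,X,Y)$ is collapsing at scale at least $d'/3$. By Step 1, $V$ dies before $Y$ overflows with probability at least $c_0$.

*Step 3.* Group the stages into consecutive pairs. Every interval $[625^i,625^{i+1})$ inside $[625D',D]$ contains the starting scale of a pair, unless $X$ has already died. The conditional probabilities in Step 2 therefore sum to $\Omega(\sum_i1/i)$, which diverges as $D\to\infty$.

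So for large $D$, with probability at least $1-\zeta/3$, either $X$ dies or its left neighbor dies twice. The second death would be that of a newborn block within time $O(D/B)$, which has probability $o(1)$ by $(\ast)$. ∎

**Lemma 10.** *For every $\zeta>0$ there is $D$ such that the following holds for all large $B$. If $D/3\le d_Z\le D$ at a stopping time, then with probability at least $1-\zeta$, $Z$ is not split together with its left neighbor before $Z$ next overflows.*

*Proof.* Let $(X,Y,Z)$ be the initial tuple. The time until $Z$ overflows or dies is $O(D/B)$ in probability. So by $(\ast)$ we may assume that no newborn block overflows in this time. In particular we are done if $Z$ overflows, or if $Y$ is split together with $X$.

Divide time into *rounds*, each ending at an overflow of $Y$. Consider a round that starts with $d_Z=d$, where $d$ is large.

*(i) The round ends with $d_Z<d^{0.45}$ with probability $O(d^{-0.05})+o(1)$.* Until the round ends, the blocks to the left of $Z$ are independent of the clock of $Z$. Up to an error $o(1)$, that clock is Poisson of rate $B$. Any Poisson variable takes a given value near $d$ with probability $O(d^{-1/2})$.

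*(ii) In every round after the first, with probability at least $1/3$, $Z$ overflows, $Y$ dies, or $X$ pushes $Y$.* This holds because the round starts with $|d_Y-d_Z|\le1$.

*(iii) Suppose $X$ pushes $Y$ in a round after the first, and all three blocks survive the round. Except with probability tending to $0$ as $d\to\infty$, the tuple is then collapsing at scale at least $d^{0.45}/3$.*

To see this, let $g$ be the deficit of $Y$ just before the first push, and let $g^*=\max(g,d^{0.6})$. Assume regularity at scale $d$ from the start of the round, and at scale $g^*$ from the push. The round ends within time $0.6g^*/B$ of the push, with $d_X=O((g^*)^{0.55})$.

- If $g\le d^{0.6}$, then $d_X=O(d^{0.33})$, while $d_Z\ge d^{0.45}$ by (i).
- If $g>d^{0.6}$, then $d_Z\ge g-O(d^{0.55})$ at the push by Lemma 4(b). So $d_Z\ge g/3$ when $Y$ overflows.

In both cases $d_X$ is much smaller than $d_Z$, which proves (iii).

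Now choose $m$ with $(2/3)^m<\zeta/8$. Choose $D'$ so large that, from any $d_Z\ge D'$, the errors in (i) over $m+1$ rounds total less than $\zeta/8$. Finally choose $D$ so large that, except with probability $\zeta/8$, (i) and (iii) hold in the first $m+1$ rounds and these rounds stay above the scale that Lemma 9 requires for $\zeta/8$ and $D'$.

By (ii), except with probability $\zeta/8$, within these rounds we are done or $X$ pushes $Y$. In the latter case, (iii) and Lemma 9 show that $X$ dies while $d_Z\ge D'$. If $Y$ survives, its left neighbor is newborn and never pushes it. Then (i) and (ii) show that we are done within $m+1$ further rounds. The errors total less than $\zeta$. ∎

### 5.3 Four blocks do not fill together

Fix any $\kappa=o(B)$. A tuple is ***ordered*** if $d_X\le d_Y+\kappa$ for each of its consecutive pairs $(X,Y)$.

**Lemma 11.** *Fix $\epsilon>0$. Suppose that at a stopping time $(X_1,X_2,X_3,X_4)$ is ordered and $d_{X_4}-d_{X_1}\ge\epsilon B$. With probability $1-o(1)$, $X_4$ has deficit at least $\epsilon B/16$ until the tuple is broken.*

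*Proof.* Write $d_i=d_{X_i}$, and assume regularity at scale $B$. Put $\theta=\epsilon/5$.

*Case I: $d_3-d_1\ge\theta B$.* The mean size of $X_1,X_2$ exceeds $|X_3|$ by at least $\theta B/2-o(B)$, and this mean can never exceed $B$. By Lemma 4(a), $d_3\ge(\theta/2-o(1))B$ until $X_2$ overflows. At that overflow $d_1=o(B)$ by Lemma 4(b). So $(X_1,X_2,X_3)$ is then collapsing at scale at least $\theta B/5$.

By Lemma 9, with probability $1-o(1)$ the tuple is broken before $X_3$ overflows. Until then $X_4$ is untouched. The mean size of $X_1,X_2,X_3$ initially exceeds $|X_4|$ by at least $\theta B/3-o(B)$, so Lemma 4(a) gives $d_4\ge(\theta/3-o(1))B\ge\epsilon B/16$.

*Case II: $d_3-d_1<\theta B$.* Now $d_4-d_3>4\theta B$. By Lemma 4(a), $d_4\ge(4\theta-o(1))B$ until $X_3$ overflows. At that overflow $d_1,d_2=o(B)$, and after the share $d_3,d_4\ge(2\theta-o(1))B$. We are then in Case I. ∎

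## 6 Analysis of sweeps

It suffices to prove Theorem 1 along a further subsequence of any given sequence of values of $B$. We pass to subsequences freely, and we assume that $\sigma$ converges.

### 6.1 Slots and sweeps

Each split involves four old blocks: the two that die and their two neighbors. Let $\nu_B$ be the weighted distribution of their ages. It has total mass at most $4\sigma$, so we may assume that it converges weakly to a measure $\nu$ on $[0,\infty]$. Choose $\delta=\delta(B)\to0$ so slowly that $\nu_B([0,\delta^2])\to\nu(\{0\})$.

Cut time into ***slots*** of length $\delta$. If the grid of slots is shifted at random, a time interval of length at most $\delta^2$ crosses a slot boundary with probability at most $\delta$. Fix a shift for which the ages at most $\delta^2$ that cross a boundary have weight at most $4\sigma\delta$.

Call a split ***$\eta$-ambiguous*** if one of its four blocks was born in an earlier slot but has age less than $\eta$. The limiting weight of these splits is at most $\nu((0,\eta])$, so
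$$\lim_{\eta\to0}\ \limsup_{B\to\infty}\ w(\eta\text{-ambiguous splits})=0.\tag{2}$$
We take $\kappa$ to be a large constant multiple of $\delta B+B^{0.55}$.

A ***sweep*** is a maximal tuple of blocks that are alive at the start of a slot and die during it, together with the splits that replace them. It is dated by the start of its slot, and its ***size*** is its number of splits. Let $u(M)$ be the limiting weight of the splits in sweeps of size at least $M$, and let
$$\lambda=\lim_{M\to\infty}u(M).$$
Our goal is to show that $\lambda=\lim\sigma$.

A pair of neighbors is a ***descent*** if its left block was born in a later slot than its right block, and an ***ascent*** in the opposite case. Its ***gap*** is the difference of the two birth times. Each sweep creates exactly one descent, at its right end, and all descents arise in this way.

We need one more observation. For $\eta\le1/4$,
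$$\text{a block of age at least }\eta\text{ has at least }(2/3+\eta/2)B\text{ keys.}\tag{3}$$
Indeed, if it overflowed in the last $\eta$ time units, it has at least $5B/6-O(1)$ keys. Otherwise Lemma 4(a) applies.

### 6.2 Two negligible events

A block is ***$\epsilon$-ripe*** once its deficit has been below $\epsilon B$ at some time.

**Lemma 12.** *For each $\epsilon>0$, the splits whose right neighbor was born in an earlier slot and is not yet $\epsilon$-ripe are negligible.*

*Proof.* Let $Z$ be the right one of the two dying blocks, and let $R$ be its right neighbor. Take $\zeta$ and $D$ as in Lemma 10. Start a trial whenever $d_Z$ drops from above $D$ to at most $D$ while $R$ is adjacent to $Z$ and not ripe. At that moment $d_Z\ge D/3$.

Between two trials, $Z$ must push $R$ and halve its deficit. So there are at most $\log_2(1/\epsilon)+1$ trials per pair, and each ends in the split with probability at most $\zeta$.

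If the split does not end a trial, then $d_Z\le D$ for the whole time that $Z$ and $R$ were adjacent. In that case $R$ is the younger block, and $Z$ has received at most $D$ insertions since the birth of $R$. By regularity $R$ has age $o(1)$, and such splits are negligible by (2). Now let $\zeta\to0$. ∎

A block is ***$\epsilon$-quick*** if, within a single slot, it has deficit at least $\epsilon B$ and is later full. We date it by the first such slot.

**Lemma 13.** *For each $\epsilon>0$, the $\epsilon$-quick blocks are negligible.*

*Proof.* A block receives only $o(B)$ insertions in a slot. So for any fixed $k$, a quick block $Z$ is pushed at least $k$ times in the slot, with each push leaving both deficits at least $\beta B$, where $\beta=2^{-k-1}\epsilon$.

Consider three consecutive pushes among these. Suppose that the tuple $(X_1,X_2,X_3,X_4)$ immediately to the left of $Z$ is not broken between the first and the third.

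Between the first two pushes, $X_4$ clears a deficit of at least $\beta B$, so $X_3$ pushes it at least twice. Then $X_3$ clears a deficit of at least $\beta B/3$, so $X_2$ pushes it at least twice. For the same reason $X_1$ pushes $X_2$. By Lemma 4(b) the tuple is ordered from then on.

At the second push into $Z$, all four blocks therefore have deficit $o(B)$. Just after that push, $d_{X_4}\ge\beta B$. The third push then contradicts the conclusion of Lemma 11.

We invoke Lemma 11 once for each 5-tuple $(X_1,\dots,X_4,Z)$, at the first time that the 5-tuple exists and the hypothesis holds. The failures are negligible. Every other quick block has at least $\lfloor k/3\rfloor$ splits among the four blocks to its left in that slot. Each split is counted by at most four blocks, so the weight is at most $4\sigma/\lfloor k/3\rfloor+o(1)$. Let $k\to\infty$. ∎

Call a block ***clean*** if both of the following hold:

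- None of the three blocks born in its split becomes full during that slot.
- It is untouched during that slot, or it is the first block produced by its sweep.

**Corollary 14.** *The blocks that are not clean are negligible. A pair that is not a descent, and whose right block is clean, is ordered from the end of that block's birth slot onward.*

*Proof.* A newborn block that becomes full in its birth slot is quick. Suppose that $X$ pushes a newborn block $Y$ that is not the first of its sweep. If $X$ is newborn, it is quick. Otherwise $X$ dies later in the slot, although the first such push left it with deficit at least $B/7$, so again it is quick.

For the second claim, let $Y$ be the right block of the pair. If the left block comes from an earlier slot, then $Y$ has the minimum possible size, up to $O(1)$, at its birth. If they come from the same slot, then $Y$ has the minimum possible size, up to $O(\delta B+B^{0.55})$, at the end of that slot. Apply Lemma 4(b). ∎

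### 6.3 The beginning of a sweep is consumed in order

**Lemma 15.** *For all $M$ and $\zeta>0$ there is $\epsilon>0$ such that the following holds for all blocks $Y$ outside a set of weight $\zeta+o(1)$. Suppose that $Y$ is among the first $M$ blocks produced by its sweep. Let $Q$ be the 4-tuple ending in $Y$ at the end of that slot, and suppose that $Q$ has no descent and that its last three blocks are clean. Then $Q$ is broken before $Y$ is $\epsilon$-ripe.*

*Proof.* Let $Y_1,Y_2,\dots$ be the blocks produced by the sweep, let $Y_0$ be the block to their left, and let $Y=Y_m$. By (2) we can choose $\eta$ so that, after discarding weight $\zeta$, $Y_0$ has age at least $\eta$ when $Y_1$ is born. We also discard the negligible sets in which one of $Y_1,\dots,Y_m$ is not clean, or one of the $O(M)$ uses of Lemmas 11 and 12 below fails.

If $m\le3$, then $Q$ is ordered at the birth of $Y$. By (3), its first and last deficits differ by at least $\eta B/3$. Lemma 11 gives the claim.

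Now let $m\ge4$. Let $\tau$ be the birth time of $Y_1$ plus $\ln(3/2)$. An untouched $Y_j$ has $(e^{t-\tau}+o(1))B$ keys at time $t$, and being pushed only adds keys. Put $\theta_i=\eta/100^i$. We prove by induction on $0\le i\le m-3$ that

> $(Y_i,\dots,Y_{i+3})$ is broken by time $\tau-\theta_{i+1}$, and before $Y_{i+3}$ is $(\theta_i/80)$-ripe.

The time bound follows from the ripeness bound and the formula for the size of $Y_{i+3}$. The case $i=0$ is the case $m=3$ above.

Suppose the statement holds for $i-1$. The split that breaks $(Y_{i-1},\dots,Y_{i+2})$ either contains $Y_i$ or has $Y_i$ as its right neighbor. In the first case $Y_i$ is full, and in the second Lemma 12 applies. So $Y_i$ is $(\theta_i/4)$-ripe by time $\tau-\theta_i$.

Consider the first time, from the end of the birth slot onward, at which $d_{Y_i}<\theta_iB/4$. The block $Y_i$ has not yet overflowed. So $Y_{i+1},Y_{i+2},Y_{i+3}$ are untouched and have deficits at least $\theta_iB/2$. Lemma 11, applied with $\theta_i/5$, completes the induction. The case $i=m-3$ is the lemma. ∎

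### 6.4 Long sweeps come from long sweeps

Call a block ***$\epsilon$-natural*** if it is alive and untouched until age $\ln(3/2)-\epsilon$. Let $G(M,M',\epsilon)$ be the set of $\epsilon$-natural blocks that are born in a sweep of size at least $M$ and die, by time $T$, in a sweep of size at least $M'$.

**Lemma 16.** *For all $M$ and all small $\epsilon>0$,*
$$\liminf_{M'\to\infty}\ \liminf_{B\to\infty}\ w(G(M,M',\epsilon))\ge3\lambda e^{-\epsilon}.$$

*Proof.* Until the last step of this proof, we date blocks by their deaths. Call a sweep *long* if its size is at least $M'$. The long sweeps have weight at most $\sigma/M'+o(1)$. Let $X_1,\dots,X_r$ be the initial blocks of a long sweep, and call each ascent or descent among them a *cut*.

*Step 1: the weight of the cuts tends to $0$ as $B\to\infty$ and then $M'\to\infty$.* Fix $\eta$ and $C$. A cut with gap less than $\eta$ was created by an $\eta$-ambiguous split.

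Consider an ascent $(X_i,X_{i+1})$ with gap at least $\eta$. The block $X_{i+1}$ was the first of three blocks born together. By (3), Lemma 11 applies at their birth to these three blocks and $X_i$. Outside a negligible set, the third of them cannot become full while $X_i$ and $X_{i+1}$ are both alive. So it is $X_{i+3}$, and it has deficit $\Omega(\eta B)$ at the start of the present slot. If $i+3\le r$, it is quick. Thus, apart from a negligible set of exceptions, a sweep has at most three such ascents.

It remains to count descents with gap at least $\eta$. Let $a_i$ be the age of $X_i$, rounded to whole slots and truncated at $C$. Such a descent increases $a_i$ by at least $\eta/2$, unless its right block has age above $C-1$. The total increase of $a_i$ along the sweep is at most $C$ plus the total decrease. Decreases occur only at ascents. They are at most $2\eta$ when the gap is less than $\eta$, and at most $C$ otherwise.

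Blocks that die at age above $C-1$ have weight $O(e^{-C})$. Altogether, the cuts have weight
$$O\bigl(w(\eta\text{-ambiguous splits})+e^{-C}\bigr)+O(C/\eta)\cdot\bigl(1/M'+o(1)\bigr).$$
By (2), this is as small as we like if we choose $\eta$, then $C$, and then $M'$.

*Step 2.* Discard the blocks within distance $3M+3$ of a cut or of an end of the sweep. Their weight tends to $0$ by Step 1. Each remaining $X_i$ lies in the interior of a run of more than $3M$ blocks born in one slot. These blocks were born in one sweep, which has size at least $M$. We may assume that $X_{i-1},\dots,X_{i+2}$ are clean.

Suppose that $X_{i-1}$ is full at some age below $\ln(3/2)-\epsilon/2$. At the first such time, $X_i,X_{i+1},X_{i+2}$ are untouched and have deficits $\Omega(\epsilon B)$. The four blocks are all alive at the start of the slot in which they die. So either Lemma 11 fails or $X_{i+2}$ is quick, and both events are negligible. Otherwise $X_i$ is $\epsilon$-natural.

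*Step 3.* The blocks dying in long sweeps have weight $2u(M')\ge2\lambda$ in the limit. We have shown that all but a vanishing weight of them lie in $G(M,M',\epsilon)$. Dating these by birth instead of death multiplies their weight by at least $\frac32e^{-\epsilon}$. ∎

### 6.5 Almost all splits are in long sweeps

**Lemma 17.** *The family of all sweeps is negligible. Consequently $\lambda=\lim\sigma$.*

*Proof.* Consider a sweep with initial blocks $X_1,\dots,X_r$, flanked by surviving blocks $X_0$ and $X_{r+1}$. Note that $r\ge2$. Call the sweep *spontaneous* if $X_0,\dots,X_{r+1}$ contains no descent.

*Spontaneous sweeps are negligible.* Fix $M$. In a spontaneous sweep, the tuple $Q=(X_0,X_1,X_2,X_3)$ has existed since the end of the birth slot of $X_3$. So each block plays the role of $X_3$ at most once. We may assume that $X_1,X_2,X_3$ are clean.

Suppose first that $X_3$ was among the first $3M+2$ blocks produced by its own sweep. By Lemma 15, outside a set of weight $\zeta+o(1)$, $Q$ is broken before $X_3$ is $\epsilon$-ripe. The block $X_0$ survives the slot, and $X_3$ is not full. So $Q$ is broken by the split of $X_1$ and $X_2$, whose right neighbor is not ripe. Such splits are negligible by Lemma 12, and $\zeta$ is arbitrary.

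Otherwise $X_1$ was born in the same sweep as $X_3$, and that sweep has size at least $M$. Sweeps of size at least $M'$ have weight at most $\sigma/M'+o(1)$. If the present sweep is smaller than that, then $X_1\notin G(M,M',\epsilon)$.

The blocks born in sweeps of size at least $M$ have limiting weight $3u(M)$. Apply Lemma 16, letting $M'\to\infty$ and $\epsilon\to0$. It follows that the spontaneous sweeps have limiting weight at most $3u(M)-3\lambda$. This tends to $0$ as $M\to\infty$.

*The other sweeps are negligible.* Each of them destroys a descent. Choose one such descent, and call the sweep that created it the *parent*. Distinct sweeps have distinct parents, because each sweep creates only one descent. The *lag* of a sweep is the time since its parent.

Summing $e^{-t}$ over the parents shows that the weight of all sweeps is at least
$$w(\text{non-spontaneous sweeps})+(e^\eta-1)\cdot w(\text{sweeps with lag at least }\eta).$$
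Therefore
$$(e^\eta-1)\cdot w(\text{sweeps with lag at least }\eta)\le w(\text{spontaneous sweeps})+o(1)=o(1).$$

If the lag is less than $\eta$, consider the split that destroys the chosen descent. The left block of the descent is one of its four blocks, so this split is $2\eta$-ambiguous. Letting $\eta\to0$ and using (2) proves the first claim.

Finally, the splits in sweeps of size less than $M$ have weight at most $M$ times the weight of all sweeps. So $u(M)=\lim\sigma$ for every $M$. ∎

*Proof of Theorem 1.* Fix a small $\epsilon>0$, and put $\ell=\ln(3/2)-\epsilon$. By Lemmas 16 and 17, for large $M'$ and $B$ the set $G=G(1,M',\epsilon)$ has weight $3\sigma-O(\epsilon)$.

The first $\ell$ time units in the lives of the blocks of $G$ contribute
$$w(G)\,(1-e^{-\ell})=\sigma-O(\epsilon)$$
to the integral in (1). All remaining parts of the lives of all blocks therefore contribute only $O(\epsilon)$.

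Now count keys instead of blocks, using $1=\frac1T\int_0^Te^{-t}\,\mathbb E(n(t))\,dt$. A block of $G$ has $\frac23Be^a+o(B)$ keys at age $a\le\ell$, and no block has more than $B$ keys. Hence
$$1=\tfrac23\,\ell\,w(G)+O(\epsilon)=2\sigma\ln(3/2)+O(\epsilon).$$
Since $\epsilon$ is arbitrary and $\sigma=1/\varphi_B+o(1)$, we conclude that $\varphi_B\to2\ln(3/2)$. ∎
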